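\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Lifespan for quadratic derivative Schr\"odinger equations]{Quadratic Nonlinear Derivative Schr\"odinger Equations: the Lifespan of Small Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger equations and systems with a quadratic derivative nonlinearity in $n+1$ dimensions, $n\ge2$, and data of size $\delta$ in Bejenaru's space $\D H^s$. We prove well-posedness on a time interval of length $c\,\delta^{-2/(n-1)}$, for $s>s_c+1$ and at the Besov endpoint $s=s_c+1$. We also show that this time scale is optimal.
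\end{abstract}

\maketitle

\section{Introduction}

We study how long small solutions exist for the Cauchy problem
\begin{equation}\label{E}
\begin{cases}
iu_t-\Delta u=P(u,\bar u,\nabla u,\nabla\bar u),\qquad x\in\R^n,\ n\ge2,\\
u(0)=u_0,
\end{cases}
\end{equation}
where $u$ takes values in $\C^m$. The nonlinearity is of one of two types. Write $u^+=u$ and $u^-=\bar u$.

\smallskip
\noindent\emph{Type I.} $P=B(u,u)$, where the components of $B(u,v)$ are linear combinations of the products $u_a^\pm\,\partial_jv_b^\pm$, with independent signs. The scaling exponent is $s_c=\frac n2-1$.

\noindent\emph{Type II.} The components of $P$ are quadratic forms in $(\nabla u,\nabla\bar u)$. Here $s_c=\frac n2$.
\smallskip

Mizohata \cite{m} showed that $iz_t-\Delta z=b(x)\cdot\nabla z$ can be well-posed in $L^2$ only if
\begin{equation}\label{miz}
\sup_{x\in\R^n,\ |\omega|=1,\ R>0}\Big|\re\int_0^Rb(x+r\omega)\cdot\omega\,dr\Big|<\infty .
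\end{equation}
In the linearization of \eqref{E} the coefficient $b(u)=\partial P/\partial(\nabla u)$ is real linear in $u$, so no Sobolev bound on $u$ implies \eqref{miz} in general. Kenig, Ponce and Vega \cite{kpv} solved \eqref{E} in weighted spaces of high regularity. After treating data with some angular regularity in \cite{b1}, Bejenaru \cite{b2} replaced the weights by summability along lines.

We recall his spaces. Let $\Q_R$ be the standard partition of $\R^n$ into cubes of side $R$. Let $S_\mu$, $\mu=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley projections. With $\ell$ ranging over all lines and $q\in\{1,2\}$, put
\[
\|f\|_{\D_R}=\|f\|_{L^2}+\sup_\ell\sum_{Q\in\Q_R,\ Q\cap\ell\ne\emptyset}\|f\|_{L^2(Q)},\qquad
\|f\|_{\D H^s_q}=\big\|\mu^s\|S_\mu f\|_{\D_\mu}\big\|_{l^q_\mu}.
\]
We write $\D H^s=\D H^s_2$. Using $L^2$ in place of $\D_\mu$ gives the spaces $H^s_2=H^s$ and $H^s_1=B^s_{2,1}$.

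\begin{theorem}[Bejenaru \cite{b2}]\label{Tb}
Let $n=2$, $m=1$ and $s>s_c+1$. For each $T>0$ there is $\delta(T)>0$ such that data with $\|u_0\|_{\D H^s}<\delta(T)$ have a solution in $C([0,T];\D H^s)$. It is unique in an auxiliary space and is a Lipschitz function of $u_0$.
\end{theorem}

Bejenaru and Tataru \cite{bt} extended this to large data and all $n\ge2$, on a time interval of length $\exp(-C\|u_0\|_{\D H^s})$. For quasilinear equations, and for references on the sharpness of the exponent $s_c+1$, see \cite{mmt}. These are local results. Rescaling them directly costs a factor slightly larger than $T^{n-1/2}$, which in the plane gives data of size $\delta$ a lifespan of about $\delta^{-2/3}$. Global solutions in the plane are known for localized data and special nonlinearities \cite{d,gms}, but those results do not apply in $\D H^s$.

In this paper we find the optimal size of $\delta(T)$ for uniform Lipschitz bounds in $H^s$. It is $T^{-(n-1)/2}$. In the setting of Theorem \ref{Tb} this gives the lifespan $c\,\delta^{-2}$.

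The proof rests on two estimates in spaces $Z$, $X^r_q$ and $\D X^r_q$ of functions on $[0,1]\times\R^n$, which are defined in Section \ref{ds}. Let
\[
U(t)=e^{-it\Delta},\qquad \I F(t)=-i\int_0^tU(t-t')F(t')\,dt',\qquad \B(u,v)=\I B(u,v).
\]
The scaling of type I equations takes the interval $[0,N^2]$ to $[0,1]$, and the data $f$ to $f^N(x)=Nf(Nx)$. The linear estimate is the following.

\begin{theorem}\label{Tl}
For all dyadic $N\ge1$ we have $\|U(t)f^N\|_Z\les N^{n-1}\|f\|_{\D H^{n/2}_1}$.
\end{theorem}

The bilinear estimates require smallness only in $Z$.

\begin{theorem}\label{Tbil}
Let $E$ be one of the spaces $X^0_2$, $X^r_q$ with $r>0$, or $\D X^r_q$ with $r\ge1$. Then
\begin{align}
\|\B(u,v)\|_Z&\les\|u\|_Z\|v\|_Z,\label{bZ}\\
\|\B(u,v)\|_E&\les\|u\|_Z\|v\|_E+\|u\|_E\|v\|_Z.\label{bE}
\end{align}
\end{theorem}

From these we obtain the main result.

\begin{theorem}\label{T}
Let $n\ge2$ and let $P$ be of type I or II. Assume that $q=2$ and $s>s_c+1$, or that $q=1$ and $s=s_c+1$. There are $c,C>0$, depending only on $n$, $s$ and $P$, with the following property. If $T\ge1$ and
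\begin{equation}\label{small}
\delta:=\|u_0\|_{\D H^s_q}\le c\,T^{-\frac{n-1}2},
\end{equation}
then \eqref{E} has a solution $u\in C([0,T];\D H^s_q)$, which depends on $u_0$ in a Lipschitz way. For any two such solutions and $0\le t\le T$,
\begin{equation}\label{unif}
\begin{aligned}
\|u(t)-U(t)u_0\|_{H^s_q}&\le C\delta\,T^{\frac{n-1}2}\|u_0\|_{H^s_q},\\
\|u(t)-u'(t)\|_{H^s_q}&\le C\|u_0-u_0'\|_{\D H^s_q}.
\end{aligned}
\end{equation}
If $s>s_c+1$, then $u$ is the only solution in $C([0,T];H^s)$.
\end{theorem}

The next theorem shows that \eqref{small} cannot be relaxed.

\begin{theorem}\label{Ts}
Let $n\ge2$ and $s>s_c+1$.

a) Let $m=1$. Suppose that a plane wave violates \eqref{miz}, in the sense that
\[
\re\, b(\zeta e^{ix\cdot\xi})\cdot\omega\ne0\quad\text{at }x=0
\]
for some $\zeta\in\C$, $\xi\in\R^n$ and some unit vector $\omega\perp\xi$. Then there is $c>0$ such that for all $0<\delta\le1$ and $T\ge1$ there is a solution $u\in C([0,T];H^\infty\cap\D H^s)$ with Schwartz data and
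\[
\|u_0\|_{\D H^s}\le\delta,\qquad \|u(T)\|_{H^s}\ge c\,\delta\exp\big(c\,\delta\,T^{\frac{n-1}2}\big).
\]

b) Consider the type II system
\begin{equation}\label{sys}
(i\partial_t-\Delta)u_1=0,\qquad (i\partial_t-\Delta)u_2=\sum_{j=1}^n(\partial_ju_2)^2+\partial_2u_1\,\partial_1u_2 .
\end{equation}
For every small $\delta>0$ there are Schwartz data with $\|u_0\|_{\D H^s}\le\delta$ whose solution blows up in $L^\infty$ at a time
\[
T_*\le C\big(\delta^{-1}\log\delta^{-1}\big)^{\frac2{n-1}} .
\]
These data have no solution in $C([0,T_*];H^s)$.
\end{theorem}

Part a) applies, for example, to $u\partial_1u$, $\bar u\partial_1u$ and $\partial_1u\,\partial_2u$. For such equations both bounds in \eqref{unif} fail when $\delta T^{(n-1)/2}\to\infty$, so \eqref{small} is optimal up to the value of $c$. By part b), the exponent $\frac2{n-1}$ is optimal even if one asks only for existence.

The exponent comes from focusing. A free wave spread over a tube of width $T$ can concentrate at time $T$ on a tube of width one, and this multiplies its line integrals by $T^{(n-1)/2}$. We must show that the nonlinear terms do nothing worse. For this we stop iterating in the decay norm, which is large after rescaling. The space $Z$ controls line integrals only for the frequencies that are resonant with the given line. The main observation is that a quadratic Duhamel term obeys this bound \emph{with no decay assumption on its inputs} (Proposition \ref{Pm}). Decay is then propagated by the linear bound \eqref{bE}, like higher regularity. As a by-product we solve \eqref{E} for some data that are not integrable along lines (Remark \ref{R}).

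The wave packet spaces $X^r_q$ are a variant of those of Bejenaru and Tataru \cite{bt}. The growth in Theorem \ref{Ts} is Mizohata's mechanism. Producing blow-up from a triangular system and the Hopf--Cole transformation is an idea used by Ozawa and Sunagawa \cite{os}, for systems with resonant masses.

Two questions remain open. We do not know whether the logarithm in Theorem \ref{Ts} b) is needed, so the shortest blow-up time is determined only up to that factor. For scalar equations we prove growth of the norm but not blow-up.

\section{Definition of the spaces}\label{ds}

Unless we say otherwise, implicit constants depend only on $n$, $P$ and the indices of the spaces. The letters $\la,\mu,\nu,N$ denote dyadic numbers $\ge1$, except that $\la$ is a real parameter in Section \ref{opt}. We fix the weight $w(y)=\jb{y}^{-10n}$, which satisfies $w*w\les w$.

We use three properties of $\D_R$. The cubes within distance $\rho\ge R$ of a line are all met by $O((\rho/R)^{n-1})$ parallel lines. Hence
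\begin{equation}\label{D1}
\sum_{Q\in\Q_R,\ \dist(Q,\ell)\le\rho}\|f\|_{L^2(Q)}\les(\rho/R)^{n-1}\|f\|_{\D_R}.
\end{equation}
Invariance under lattice translations shows that $\|g\|_{\D_R}\les\|f\|_{\D_R}$ whenever
\begin{equation}\label{D2}
\|g\|_{L^2(Q)}\les\sum_{Q'\in\Q_R}\jb{R^{-1}\dist(Q,Q')}^{-n-1}\|f\|_{L^2(Q')}\quad\text{for all }Q\in\Q_R.
\end{equation}
Finally, by the Cauchy--Schwarz inequality and \eqref{D1},
\begin{equation}\label{D3}
\|f\|_{\D_\nu}\les(\la/\nu)^{1/2}\|f\|_{\D_\la}\qquad\text{for }\nu\les\la .
\end{equation}

Fix a real $\varphi\in C_0^\infty([-1,1]^n)$ with $\sum_{\xi\in\Z^n}\varphi(\cdot-\xi)^2=1$, and let $\Phi_\xi=\varphi(D-\xi)$. Every $u\in C([0,1];L^2)$ can be written as
\begin{equation}\label{dec}
u=\sum_{\xi\in\Z^n}u_\xi,\qquad u_\xi(t)=U(t)\Phi_\xi a_\xi(t),
\end{equation}
with coefficients $a_\xi(t)=U(-t)\Phi_\xi u(t)$. For a scalar function on $[0,1]$ let
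\[
\|a\|_V=\sup_t|a(t)|+\sup_{t_0<\dots<t_k}\Big(\sum_j|a(t_{j+1})-a(t_j)|^2\Big)^{1/2}.
\]
To $u$ we attach the quantities
\[
A_\xi(y)=\|a_\xi(\cdot,y)\|_V,\qquad G_\xi=w*A_\xi,\qquad \alpha_\xi=\|A_\xi\|_{L^2},\qquad\dot\alpha_\xi=\|\partial_ta_\xi\|_{L^2_{t,y}} .
\]
We write $A_\xi(u)$, and so on, when several functions are present. Let $\Lambda_\la=\{\xi\in\Z^n:\la\le\jb\xi<2\la\}$ and $u_\la=\sum_{\xi\in\Lambda_\la}u_\xi$. Let $A_\la$, $\alpha_\la$, $\dot\alpha_\la$ be the $l^2$ sums of $A_\xi$, $\alpha_\xi$, $\dot\alpha_\xi$ over $\Lambda_\la$. We define
\[
\|u\|_{X^r_q}=\|\la^r\alpha_\la\|_{l^q_\la},\qquad \|u\|_{\D X^r_q}=\big\|\la^r\|A_\la\|_{\D_\la}\big\|_{l^q_\la}.
\]

For $\eta\in\Z^n\setminus\{0\}$ the set of low frequencies resonant with $\eta$ is
\[
\Sigma(\eta)=\big\{\xi\in\Z^n:\ |\xi|\le\tfrac14|\eta|,\ \ \min(|\xi\cdot\eta|,|\xi\cdot(\eta-\xi)|)\le100n|\eta|\big\}.
\]
It lies within distance $O(1)$ of the union of a hyperplane and a sphere. Thus
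\begin{equation}\label{count}
\text{a ball of radius $R\ge1$ contains $O(R^{n-1})$ points of $\Sigma(\eta)$.}
\end{equation}
Our version of \eqref{miz} is the seminorm
\[
\m(u)=\sup_{y\in\R^n}\ \sup_\eta\ \sum_{\xi\in\Sigma(\eta)}\int_{[y,\,y+2(\xi-\eta)]}G_\xi ,
\]
where each segment carries arc length measure. The Banach space $Z$ has the norm
\[
\|u\|_Z=\|u\|_{X^{n/2}_1}+\sum_\la\la^{\frac n2-1}\dot\alpha_\la+\m(u).
\]

We now collect the elementary properties of these spaces. The kernel of $U(t)\Phi_\xi$ is $O(\jb t^{10n}w(x+2t\xi))$. Therefore
\begin{equation}\label{pt}
|u_\xi(t,x)|\les G_\xi(x+2t\xi),\qquad\|G_\xi\|_{L^2}\les\alpha_\xi .
\end{equation}
Moreover $G_\xi$ is \emph{locally constant}, that is, $G_\xi(y)\approx G_\xi(y')$ for $|y-y'|\le1$. The $V$ norm of a primitive is at most twice the $L^1$ norm of the integrand. Writing $A[F]=(\sum_\xi A_\xi(\I F)^2)^{1/2}$, we get
\begin{equation}\label{duh}
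A_\xi(\I F)(y)\les\int_0^1\!\!\int w(y-x-2t\xi)|F(t,x)|\,dx\,dt,\qquad\|A[F]\|_{L^2}\les\|F\|_{L^1L^2}.
\end{equation}
Parseval's identity for the periodization of $\check\varphi\,f(y-\cdot)$ gives
\begin{equation}\label{sq}
\sum_\xi|\Phi_\xi f|^2\les w*|f|^2 .
\end{equation}
We also have
\begin{equation}\label{emb}
\|U(t)f\|_{X^r_q}\les\|f\|_{H^r_q},\qquad\big\|\mu^r\sup_t\|S_\mu u(t)\|_{L^2}\big\|_{l^q_\mu}\les\|u\|_{X^r_q},
\end{equation}
and the same bounds with $\D X^r_q$, $\D H^r_q$, $\D_\mu$ in place of $X^r_q$, $H^r_q$, $L^2$. Without $\D$ they follow from Plancherel's theorem. With $\D$, the first follows from \eqref{sq} and \eqref{D2}. For the second, cut the coefficients of $u_\la$ into pieces supported in cubes $Q'\in\Q_\la$. Then \eqref{D2} follows from Plancherel's theorem if $\dist(Q,Q')\le8\la$, and from \eqref{pt} otherwise.

Lastly we need the Strichartz estimates in the following form \cite[Section 2]{hhk}. Let $\frac2\theta+\frac np=\frac n2$ with $2<\theta\le\infty$. If $U(-t)u$ is continuous in $L^2$, then $\|u\|_{L^\theta L^p}$ is bounded by a constant times the $L^2$-valued $V$ norm of $U(-t)u$. Hence
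\begin{equation}\label{str}
\|u_\la\|_{L^\theta L^p}\les\alpha_\la,\qquad\|u\|_{L^\theta W^{r,p}}\les\|u\|_{X^r_2}.
\end{equation}
Taking $\theta=4$ and using Sobolev embedding,
\begin{equation}\label{L4}
\|u_\la\|_{L^4_{t,x}}\les\la^{\frac{n-2}4}\alpha_\la,\qquad\|u\|_{L^4_{t,x}}\les\|u\|_{X_2^{(n-2)/4}} .
\end{equation}

\section{Proof of Theorem \ref{T} and linear estimates}

\begin{proof}[Proof of Theorem \ref{Tl}]
A free wave has $\dot\alpha_\xi=0$, and $\|f^N\|_{H_1^{n/2}}\les N\|f\|_{H_1^{n/2}}$. So only $\m$ has to be estimated. Let $g=(S_\mu f)^N$ and $R=\mu/N$. Then $g$ has frequencies $O(N\mu)$, and $\|g\|_{\D_R}=N^{1-n/2}\|S_\mu f\|_{\D_\mu}$. It suffices to prove
\begin{equation}\label{lin}
\m(U(t)g)\les N^{2(n-1)}R^{n/2}\|g\|_{\D_R}=N^{n-1}\mu^{n/2}\|S_\mu f\|_{\D_\mu}.
\end{equation}
Fix $y$ and $\eta$. Here $G_\xi=w*|\Phi_\xi g|$.

\textbf{Case 1: $R\le1$.} We have $G_\xi\les w*|g|$. For any line $\ell$, \eqref{D1} gives
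\[
\int_\ell G_\xi\les\int\jb{\dist(x,\ell)}^{-2n}|g(x)|\,dx\les R^{-(n-1)}R^{n/2}\|g\|_{\D_R}.
\]
By \eqref{count}, $O((N\mu)^{n-1})$ frequencies contribute. Since $N\mu/R=N^2$, we obtain \eqref{lin}.

\textbf{Case 2: $R>1$.} Cover the contributing part of $\Sigma(\eta)$ by $O(N^{2(n-1)})$ balls of radius $R$. For the $O(R^{n-1})$ frequencies in one ball, the segments $\ell_\xi=[y,y+2(\xi-\eta)]$ lie within $O(R)$ of a single line. For $Q\in\Q_R$, local constancy, Cauchy--Schwarz and \eqref{sq} give
\[
\sum_\xi\int_{\ell_\xi\cap Q}G_\xi\les R^{1/2}\sum_\xi\|G_\xi\|_{L^2(Q)}\les R^{n/2}\big\|(w*|g|^2)^{1/2}\big\|_{L^2(Q)} .
\]
By \eqref{D1} and \eqref{D2} the sum over $Q$ is $O(R^{n/2}\|g\|_{\D_R})$. Summing over the balls gives \eqref{lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
We use Theorem \ref{Tbil} and Proposition \ref{Pd}, which are proved in the next two sections. In Steps 1--3 the equation is of type I.

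\textbf{Step 1: the unit interval.} Suppose that $\|U(t)v_0\|_Z$ is small. By \eqref{bZ}, the Picard iterates for $v=U(t)v_0+\B(v,v)$ converge in $Z$. Two such solutions satisfy $\|v-v'\|_Z\les\|U(t)(v_0-v_0')\|_Z$. If $U(t)v_0\in E$, then the iterates are bounded in $E$ by \eqref{bE}, and so $v\in E$ by Fatou's lemma. Applying \eqref{bE} again,
\begin{equation}\label{tame}
\begin{aligned}
\|v-Uv_0\|_E&\les\|Uv_0\|_Z\|Uv_0\|_E,\\
\|v-v'\|_E&\les\|U(v_0-v_0')\|_E+\|U(v_0-v_0')\|_Z\big(\|Uv_0\|_E+\|Uv_0'\|_E\big).
\end{aligned}
\end{equation}

\textbf{Step 2: rescaling.} Choose $N$ with $T\le N^2<4T$, and let $v_0=u_0^N$. By Theorem \ref{Tl}, $\|Uv_0\|_Z\les\delta T^{(n-1)/2}\le c$. So Step 1 applies, and $u(t,x)=N^{-1}v(N^{-2}t,N^{-1}x)$ solves \eqref{E} on $[0,T]$. We have
\[
\|f\|_{H^s_q}\approx N^{\frac n2-1}\big(\|f^N\|_{L^2}+N^{-s}\|f^N\|_{H^s_q}\big).
\]
Hence \eqref{tame}, with $E=X^0_2$ and $E=X^s_q$, gives \eqref{unif}.

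The choice $E=\D X^s_q$ gives boundedness and Lipschitz dependence in $\D H^s_q$, with constants that depend on $T$. Since $B(v,v)\in L^\infty L^1$ and $S_\mu$ maps $L^1$ to $\D_\mu$, the equation shows that each $S_\mu v$ is continuous in time with values in $\D_\mu$. By \eqref{emb}, $v\in C([0,1];\D H^s_q)$.

\textbf{Step 3: uniqueness.} Let $s>\frac n2$, and let $v'\in C([0,1];H^s)$ be any solution with data $v_0$. Then $z=v-v'$ equals $\I F$, where $F=B(v,z)+B(z,v')\in C([0,1];H^{s-1})$. By \eqref{duh}, $z^\tau=\I(1_{[0,\tau]}F)$ belongs to $X_2^{s-1}$. It equals $z$ on $[0,\tau]$. On that interval, in the notation of Proposition \ref{Pd},
\[
F=\sum_\la B(v_{\ll\la},z^\tau_\la)+F',\qquad F'=\sum_\mu B\Big(v_\mu,\sum_{\la<C_0\mu}z_\la^\tau\Big)+B(z^\tau,v').
\]
Choose $p$ with $\frac n2-1<\frac np<\min(s-1,\frac n2)$, and let $\frac1p+\frac1{p^*}=\frac12$. Then $W^{s-1,p}\subset L^\infty$ and $H^{s-1}\subset L^{p^*}$. To $B(z^\tau,v')$ we apply the Kato--Ponce inequality \cite{go}
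\[
\|fg\|_{H^{s-1}}\les\|f\|_{W^{s-1,p}}\|g\|_{L^{p^*}}+\|f\|_{L^\infty}\|g\|_{H^{s-1}} .
\]
In the sum over $\mu$, each term has frequencies $O(\mu)$, and $s-1>0$. Thus
\[
\|F'(t)\|_{H^{s-1}}\les\big(\|v(t)\|_{H^s}+\|v'(t)\|_{H^s}\big)\Big(\|z^\tau(t)\|_{W^{s-1,p}}+\sum_\la\|z_\la^\tau(t)\|_{L^\infty}\Big).
\]
By \eqref{str} and Bernstein's inequality, the last factor has $L^2_t$ norm $O(\|z^\tau\|_{X_2^{s-1}})$.

Suppose that $z=0$ on $[0,t_0]$ and that $\tau>t_0$. Stopping a function at time $\tau$ does not increase its $V$ norm. So Proposition \ref{Pd} a) and \eqref{duh} give
\[
\|z^\tau\|_{X_2^{s-1}}\le\big(C\|v\|_Z+C_{v,v'}(\tau-t_0)^{1/2}\big)\|z^\tau\|_{X_2^{s-1}} .
\]
Hence $z^\tau=0$ if $\tau-t_0$ is small, uniformly in $t_0$. It follows that $z=0$.

\textbf{Step 4: type II.} We look for $\mathbf v=\nabla u$ as the solution of the type I system $(i\partial_t-\Delta)\mathbf v=\nabla P(\mathbf v,\bar{\mathbf v})$ with data $\nabla u_0\in\D H_q^{s-1}$. Then we set $u=U(t)u_0+\I P(\mathbf v,\bar{\mathbf v})$. Clearly $\nabla u=\mathbf v$, so $u$ solves \eqref{E}. Uniqueness follows from Step 3.

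Only the low frequencies of $u$ remain to be estimated. Use \eqref{L4} and \eqref{tame} with $E=X_2^{(n-2)/4}$. The factors $N^{(2-n)/4}$ cancel on scaling back, and on $[0,T]\times\R^n$ we get
\[
\|\mathbf v\|_{L^4}\les\|u_0\|_{H^s_q},\qquad\|\mathbf v-\mathbf v'\|_{L^4}\les\|u_0-u_0'\|_{\D H^s_q}.
\]
Since $\|fg\|_{L^1L^2}\le T^{1/2}\|f\|_{L^4}\|g\|_{L^4}$, the $L^2$ parts of \eqref{unif} follow. Finally $P(\mathbf v,\bar{\mathbf v})\in L^\infty L^1$, so $S_1u\in C([0,T];\D_1)$, with Lipschitz dependence on the data.
\end{proof}

\section{Bilinear estimates in $X^r_q$}

In this section we prove \eqref{bE}.

\subsection{Basic estimates}

A \emph{packet} of frequency $\xi$ is a function $U(t)\tilde\varphi(D-\xi)a(t)$, where $\tilde\varphi$ lies in a fixed bounded subset of $C_0^\infty([-1,1]^n)$. Both $u_\xi$ and $\jb\xi^{-1}\partial_ju_\xi$ are packets. We define $A$, $G$, $\alpha$, $\dot\alpha$ from the coefficient $a$ as before, and \eqref{pt} still holds.

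By local constancy, the integral of $G^2$ over any line is $O(\alpha^2)$. The substitution $y=x+2t\xi_1$ therefore gives, for two packets,
\begin{equation}\label{bil}
\big\|\jb t^{-1}G_1(x+2t\xi_1)\,G_2(x+2t\xi_2)\big\|_{L^2(\R\times\R^n)}\les\jb{\xi_1-\xi_2}^{-1/2}\alpha_1\alpha_2 .
\end{equation}

Let $C_0$ be a large dyadic constant. Consider three packets $f_j$ of frequencies $\xi_j$, with $\xi_1\in\Lambda_\mu$, $\xi_2\in\Lambda_\la$ and $\mu\le\la/C_0$. Given signs $\iota_j$, set
\[
J=\int_0^1\!\!\int f_1^{\iota_1}f_2^{\iota_2}f_3^{\iota_3}\,dx\,dt,\qquad\Omega=\sum_j\iota_j|\xi_j|^2 .
\]
The integral vanishes unless $|\sum\iota_j\xi_j|\le3\sqrt n$, and we consider only such triples. Any two of the frequencies then determine the third up to $O(1)$ choices. Also $|\xi_1|\le\la/8$ and $\la/2\le|\xi_2|,|\xi_3|\le3\la$. We call the triple \emph{resonant} if $|\Omega|\le40n\la$.

\begin{lemma}\label{Lg}
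A resonant triple satisfies $\xi_1\in\Sigma(\xi_2)\cap\Sigma(\xi_3)$. For fixed $\xi_3$ and $k\ge1$, there are $O(k\mu^{n-1})$ triples with $|\Omega|\le k\la$.
\end{lemma}

\begin{proof}
If $\iota_2=\iota_3$, then $|\Omega|\gtrsim\la^2$. The triple is not resonant, and the count is trivial because $k\gtrsim\la\ge\mu$.

Otherwise let $j\in\{2,3\}$ and eliminate the other high frequency. Up to an error of at most $30n\la$, the number $|\Omega|$ equals $2|\xi_1\cdot\xi_j|$ if $\iota_j=\iota_1$, and $2|\xi_1\cdot(\xi_j-\xi_1)|$ if $\iota_j\ne\iota_1$. This proves the first claim. It also shows that $|\Omega|\le k\la$ confines $\xi_1$ to the $O(k)$ neighborhood of a hyperplane or a sphere determined by $\xi_3$.
\end{proof}

\begin{lemma}\label{Ln}
For a nonresonant triple,
\[
\la|J|\les\Big(\alpha_1+\frac\la{|\Omega|}\,\mu^{-1/2}\dot\alpha_1\Big)\alpha_2\alpha_3 .
\]
\end{lemma}

\begin{proof}
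Extend $a_2$ and $a_3$ by zero to $t\in\R$. Extend $a_1$ by its endpoint values, and multiply it by a smooth cutoff equal to one on $[0,1]$. Then $J$ is an integral over $\R\times\R^n$.

Let $\rho$ be a Schwartz function on $\R$ with integral one and spectrum in $[-1,1]$. Put $L=|\Omega|/10$. Define $a_j^{lo}=L\rho(L\,\cdot)*_ta_j$ and $a_j^{hi}=a_j-a_j^{lo}$, and let $f_j^{lo}$, $f_j^{hi}$ be the corresponding packets. Summation along progressions of step $h$ shows that $\|a(\cdot+h)-a\|_{L^2(\R)}\les|h|^{1/2}\|a\|_V$. Hence
\[
\|f_j^{hi}\|_{L^2_{t,x}}\les L^{-1/2}\alpha_j\quad(j=2,3),\qquad\text{while}\qquad\|f_1^{hi}\|_{L^2_{t,x}}\les L^{-1}(\alpha_1+\dot\alpha_1).
\]
Also $|a_j^{lo}(t,y)|\les\jb t^{-10n-1}A_j(y)$. So both $f_j$ and $f_j^{lo}$ are $O(\jb t^{-1}G_j(x+2t\xi_j))$.

For $\zeta_j\in\xi_j+[-1,1]^n$ we have $|\sum\iota_j|\zeta_j|^2|\ge|\Omega|-16n\la>3L$. The space-time spectrum of $f_j^{lo}$ lies in $|\tau-|\zeta|^2|\le L$. Thus the three low parts together contribute zero to $J$. We are left with
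\[
|J|\le\|f_1^{hi}\|_{L^2}\|f_2f_3\|_{L^2}+\|f_2^{hi}\|_{L^2}\|f_1^{lo}f_3\|_{L^2}+\|f_3^{hi}\|_{L^2}\|f_1^{lo}f_2^{lo}\|_{L^2}.
\]
Now $\jb{\xi_2-\xi_3}\gtrsim\mu$ and $|\xi_1-\xi_2|\approx|\xi_1-\xi_3|\approx\la$. The lemma follows from \eqref{bil} and $L\ge\la$.
\end{proof}

\subsection{Bilinear estimates on dyadic regions}

Write $u_{\ll\la}=\sum_{\mu\le\la/C_0}u_\mu$.

\begin{proposition}\label{Pd}
a) If $F=B(u_{\ll\la},v_\la)$ or $F=B(v_\la,u_{\ll\la})$, then
\[
\|A[F]\|_{L^2}\les\|u\|_Z\,\|A_\la(v)\|_{L^2}.
\]

b) If $F=B(u_\mu,v_\la)$ with $C_0^{-1}<\mu/\la<C_0$, then
\[
\|A[F]\|_{L^2}\les\mu^{n/2}\alpha_\mu(u)\,\|A_\la(v)\|_{L^2}.
\]
\end{proposition}

\begin{proof}
Part b) follows from \eqref{duh} and \eqref{L4}.

For a) we argue by duality. If $a(0)=0$, then $\|a\|_V$ is at most twice the supremum of $|\int a'\bar\vartheta\,dt|$ over step functions $\vartheta=\sum c_j1_{[t_j,t_{j+1})}$ with $\sum|c_j|^2\le1$. These satisfy $\|\vartheta\|_V\le3$. A countable family of them suffices, so they can be chosen measurably in $y$. It is therefore enough to bound $\iint F\bar z$, where $z$ is a sum of packets $z_\xi$ with $\sum\alpha_\xi(z)^2\le1$. After expanding $F$, we must estimate $\sum\la|J|$ over all triples. The three packets come from $u$, $v$ and $z$, in this order.

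\textbf{Case 1: nonresonant triples.} Fix $\mu$. For any weights $\kappa$ on the triples, Cauchy--Schwarz gives
\[
\sum\kappa\,x_{\xi_1}\alpha_{\xi_2}(v)\alpha_{\xi_3}(z)\les\sup_{\xi_3}\Big(\sum_{\xi_1,\xi_2}\kappa^2\Big)^{1/2}\|x\|_{l^2(\Lambda_\mu)}\,\alpha_\la(v).
\]
The supremum is $O(\mu^{n/2})$ for $\kappa=1$. By Lemma \ref{Lg} it is $O(\mu^{(n-1)/2})$ for $\kappa=\la/|\Omega|$. So by Lemma \ref{Ln} these triples contribute at most a constant times
\[
\sum_\mu\big(\mu^{n/2}\alpha_\mu(u)+\mu^{\frac n2-1}\dot\alpha_\mu(u)\big)\alpha_\la(v).
\]

\textbf{Case 2: resonant triples.} Here we treat all $\mu$ together. By \eqref{pt} and Cauchy--Schwarz, the sum is $O(\sqrt{W_2W_3})$, where
\begin{align*}
W_j&=\sum_{\rm resonant}\la\int_0^1\!\!\int G_1(x+2t\xi_1)\,G_j(x+2t\xi_j)^2\,dx\,dt\\
&\les\sum_{\xi_j}\int G_j(y)^2\sum_{\xi_1\in\Sigma(\xi_j)}\la\int_0^1G_1(y+2t(\xi_1-\xi_j))\,dt\,dy .
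\end{align*}
We used Lemma \ref{Lg} in the second line. The inner sum is $O(\m(u))$. Hence $W_2\les\m(u)\alpha_\la(v)^2$ and $W_3\les\m(u)$.
\end{proof}

\subsection{Conservation of decay}

\begin{proposition}\label{Pdec}
Proposition \ref{Pd} remains true with $\D_\la$ in place of $L^2$ on both sides.
\end{proposition}

\begin{proof}
The proof of Proposition \ref{Pd} used only the representation \eqref{dec} of $v$, and not the formula for its coefficients. We may therefore restrict the coefficients to a cube $Q'\in\Q_\la$. Let $F_{Q'}$ be the resulting part of $F$, and let $\Gamma$ be the factor depending on $u$ in Proposition \ref{Pd}. Then
\[
\|A[F_{Q'}]\|_{L^2}\les\Gamma\|A_\la(v)\|_{L^2(Q')}.
\]
By Bernstein's inequality, the factor of $F$ that comes from $u$ is $O(\Gamma)$, and its gradient is $O(\la\Gamma)$. Only $O(\la^n)$ frequencies occur, all of size $O(\la)$. If $\dist(Q,Q')$ exceeds a large multiple of $\la$, then \eqref{pt} and \eqref{duh} give
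\[
\|A[F_{Q'}]\|_{L^2(Q)}\les\Gamma\la^{n+1}\dist(Q,Q')^{-9n}\|A_\la(v)\|_{L^2(Q')}.
\]
These two bounds verify \eqref{D2}.
\end{proof}

\begin{proof}[Proof of \eqref{bE}]
Decompose
\[
B(u,v)=\sum_\la B(u_{\ll\la},v_\la)+\sum_\la B(u_\la,v_{\ll\la})+\sum_{C_0^{-1}<\mu/\la<C_0}B(u_\mu,v_\la).
\]
The terms of the first two sums have frequency $\approx\la$. Part a) of Propositions \ref{Pd} and \ref{Pdec} bounds their contributions by $\|u\|_Z\|v\|_E$ and $\|u\|_E\|v\|_Z$.

A term of the third sum has frequencies $\nu\les\la$. By part b), and by \eqref{D3} if $E=\D X^r_q$, it contributes $O(\mu^{n/2}\alpha_\mu(u)\|v\|_E)$. The sum over $\mu$ is $O(\|u\|_Z\|v\|_E)$.
\end{proof}

\section{Bilinear estimates involving the space $Z$}

The next estimate is the reason why no decay norm needs to be small.

\begin{proposition}\label{Pm}
Let $\mu\le\la$, and let $F=B(u_\mu,v_\la)$ or $F=B(v_\la,u_\mu)$. Then
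\[
\m(\I F)\les\mu^{\frac{n-1}2}\la^{\frac n2}\,\alpha_\mu(u)\,\alpha_\la(v).
\]
\end{proposition}

\begin{proof}
Fix $y$, $\eta$ and $\xi\in\Sigma(\eta)$. Let $\ell$ be the line through $y$ with direction $\omega=(\eta-\xi)/|\eta-\xi|$, and let $\pi$ be the orthogonal projection onto $\omega^\perp$. The definition of $\Sigma(\eta)$ gives
\begin{equation}\label{ang}
|\xi\cdot\omega|\le200n+\tfrac13|\xi|,\qquad\text{and hence}\qquad\jb{\pi\xi}\approx\jb\xi .
\end{equation}
The pairs $\xi_1\in\Lambda_\mu$, $\xi_2\in\Lambda_\la$ that contribute to $\Phi_\xi F$ satisfy $\xi=\iota_1\xi_1+\iota_2\xi_2+O(1)$ for some signs. Write $G_1=G_{\xi_1}(u)$, $G_2=G_{\xi_2}(v)$ and $\rho=\jb{\dist(\cdot,\ell)}^{-2}$. Convolving \eqref{duh} with $w$ and integrating over $\ell$, we get
\[
\int_\ell G_\xi(\I F)\les\la\sum_{\xi_1,\xi_2}\int_0^1\!\!\int\rho(x+2t\xi)\,G_1(x+2t\xi_1)\,G_2(x+2t\xi_2)\,dx\,dt .
\]
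For $j=1,2$,
\begin{align*}
\int_0^1\!\!\int\rho(x+2t\xi)\,G_j(x+2t\xi_j)^2\,dx\,dt&=\int G_j(x)^2\int_0^1\rho(x+2t(\xi-\xi_j))\,dt\,dx\\
&\les\jb{\pi(\xi_j-\xi)}^{-1}\|G_j\|_{L^2}^2 .
\end{align*}
Observe that
\[
\iota_1(\xi_1-\xi)+\iota_2(\xi_2-\xi)=(1-\iota_1-\iota_2)\,\xi+O(1),
\]
and that $1-\iota_1-\iota_2$ is odd, hence nonzero. By \eqref{ang}, $\jb{\pi(\xi_j-\xi)}\gtrsim\jb\xi$ for at least one $j$. So Cauchy--Schwarz gives
\[
\int_\ell G_\xi(\I F)\les\la\jb\xi^{-1/2}\sum_{\xi_1,\xi_2}\alpha_{\xi_1}(u)\,\alpha_{\xi_2}(v).
\]

Now sum over $\xi\in\Sigma(\eta)\cap\Lambda_\nu$. By \eqref{count}, each $\xi_1$ occurs $O(\nu^{n-1})$ times. Each $\xi_2$ occurs $O(\min(\mu,\nu)^{n-1})$ times, because $\xi$ lies within $O(\mu)$ of $\pm\xi_2$. By Cauchy--Schwarz the sum is at most a constant times
\[
\la\,\nu^{\frac n2-1}\min(\mu,\nu)^{\frac{n-1}2}\alpha_\mu(u)\,\alpha_\la(v).
\]
If $\mu\le\la/C_0$, only $\nu\approx\la$ occurs. Otherwise $\mu\approx\la$, and the sum over $\nu\les\la$ is geometric. In both cases we obtain the claim.
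\end{proof}

\begin{proof}[Proof of \eqref{bZ}]
The $X_1^{n/2}$ norm of $\B(u,v)$ is bounded by \eqref{bE}, and $\m(\B(u,v))$ by Proposition \ref{Pm}. For the remaining term take $F$ as in Proposition \ref{Pm}. The coefficients of $\I F$ have time derivative $-iU(-t)\Phi_\xi F$. By Bernstein's inequality,
\[
\nu^{\frac n2-1}\dot\alpha_\nu(\I F)\les\nu^{\frac n2-1}\la\min(\mu,\nu)^{n/2}\alpha_\mu(u)\,\alpha_\la(v).
\]
Summing over $\nu$ as above gives $O(\mu^{n/2}\la^{n/2}\alpha_\mu(u)\alpha_\la(v))$, which we then sum over $\mu$ and $\la$. This completes the proof of Theorem \ref{Tbil}.
\end{proof}

\begin{remark}\label{R}
By \eqref{bZ}, a type I equation can be solved on $[0,1]$ whenever $\|u_0\|_{H_1^{n/2}}+\m(U(t)u_0)$ is small. This does not require decay along all lines. Write $x=(x_1,x')$ and take $u_0=f(x_1)g(x')$. Suppose that $\hat g\in C_0^\infty$, and that $f\in L^2$ has spectrum in $[K,K+1]$ with $K$ large. Then $G_\xi\les\|f\|_{L^2}\jb{x'}^{-2}$. By \eqref{ang}, only directions with $|\omega_1|\le\frac12$ enter $\m$. Hence $\m(U(t)u_0)\les\|f\|_{L^2}$, whereas $u_0\in\D H^s$ requires $f\in L^1$.
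\end{remark}

\section{Optimality of the lifespan: proof of Theorem \ref{Ts}}\label{opt}

We translate the time interval to $[-T,0]$, and $\I$ now integrates from $-T$. The Fourier transform is normalized so that $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$.

\subsection{The data and a linear computation}

Fix $\chi\ge0$ on $\R$ with $\chi(0)=1$ and $\hat\chi\in C_0^\infty(-1,1)$. Fix $g$ on $\R^{n-1}$ with $\hat g\in C_0^\infty$ and $g(0)\ne0$. Constants may depend on $\chi$ and $g$. Given $K\ge1$ and a small $\e\le T^{-n}$, set
\[
\psi(x)=\chi(\e x_1)g(x'),\qquad\la=K/\e,\qquad M=c_1\delta\,T^{\frac{n-1}2},\qquad h=c_1\delta\la^{-s}\e^{1/2},
\]
where $c_1>0$ is a small constant. We use the two free waves
\[
u^0=M\e\,U(t)\psi,\qquad z^0=U(t)(e^{i\la x_1}\psi).
\]
The first focuses at time $0$ on a long tube of unit width. The second crosses this tube lengthwise.

By stationary phase,
\[
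|U(-T)\psi|\les T^{-\frac{n-1}2}\jb{\e x_1}^{-10n}\jb{x'/T}^{-10n},
\]
and $|z^0(-T)|$ is a translate of the left side. Hence $\|U(-T)\psi\|_{\D_1}\les\e^{-1}T^{-(n-1)/2}$, and $\|z^0(-T)\|_{\D_R}\les\e^{-1/2}$ for $R\gtrsim\e^{-1}$. Therefore
\begin{equation}\label{data}
\|u^0(-T)\|_{\D H^s}+\|hz^0(-T)\|_{\D H^s}\les c_1\delta .
\end{equation}

Let $p_\pm(D)$ be constant coefficient operators of order at most one. Put
\[
b_1=p_+(D)u^0+p_-(D)\overline{u^0},\qquad\beta(x')=p_+(D)g+p_-(D)\bar g,\qquad z^k=\I(b_1\partial_1z^{k-1}).
\]
In the formula for $\beta$ we regard $g$ as a function independent of $x_1$.

\begin{lemma}\label{Lz}
Let $\Theta(x)=\frac M2\beta(x')\int_{\e x_1}^\infty\chi$. If $k\ge1$, $k^2\e\le1$ and $|\e x_1|\le1$, then
\[
\Big|e^{-i\la x_1}z^k(0,x)-\psi(x)\frac{\Theta(x)^k}{k!}\Big|\le\frac{(CM)^k}{k!}\Big(\e+\frac1K\Big).
\]
\end{lemma}

\begin{proof}
With $\xi=(\e\sigma,\eta)$ we can write
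\[
b_1=M\e\sum_\pm\iint e^{ix\cdot\xi\pm it|\xi|^2}\hat\chi(\sigma)\big(m_\pm(\eta)+\e\sigma\tilde m_\pm(\eta)\big)\,d\sigma\,d\eta,
\]
where $m_\pm,\tilde m_\pm\in C_0^\infty$ and $m_++m_-=\hat\beta$. Let $\xi_0$ be the frequency in $\psi$. Let $\xi_j=(\e\sigma_j,\eta_j)$ and $\iota_j$ be the frequency and the sign in the $j$th copy of $b_1$. Put $\zeta_j=\la e_1+\xi_0+\dots+\xi_j$. The $j$th Duhamel integral produces the factor $(\zeta_{j-1}\cdot e_1)e^{-it_j\Omega_j}$, where
\[
\Omega_j=|\zeta_j|^2-|\zeta_{j-1}|^2-\iota_j|\xi_j|^2=2K\sigma_j+\e^2q_j(\sigma)+\tilde q_j(\eta).
\]
Here $q_j$ and $\tilde q_j$ are real quadratic forms, of size $O(k)$ when each variable is $O(1)$. Substitute $t_j=r_j/2K$. Since $\e\la=K$,
\[
e^{-i\la x_1}z^k(0,x)=\Big(\frac M2\Big)^k\sum_{\iota}\int_{\mathcal T}\int Y\,e^{ix'\cdot\sum_0^k\eta_j-i\sum_1^kt_j\tilde q_j(\eta)}\,\hat g(\eta_0)\,d\eta\,dr .
\]
In this formula $\mathcal T=\{-2KT<r_1<\dots<r_k<0\}$ and
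\begin{align*}
Y&=\int e^{i\e x_1\sum_0^k\sigma_j-i\sum_1^kr_j\sigma_j}H(\sigma)\prod_{j=0}^k\hat\chi(\sigma_j)\,d\sigma,\\
H&=\prod_{j=1}^k\big(m_{\iota_j}(\eta_j)+\e\sigma_j\tilde m_{\iota_j}(\eta_j)\big)\Big(1+\frac{\e^2}K\sum_{l<j}\sigma_l\Big)e^{-it_j\e^2q_j(\sigma)} .
\end{align*}

The function $H$ is entire in $\sigma$. Since $T\e\le1$ and $k^2\e\le1$, it equals $\prod m_{\iota_j}(\eta_j)+O(C^k\e)$ on the complex polydisc $|\sigma_j|\le2$. In the error term we integrate by parts up to three times in each of $\sigma_1,\dots,\sigma_k$ and use Cauchy's estimates. This gives
\[
Y=\chi(\e x_1)\prod_{j=1}^km_{\iota_j}(\eta_j)\chi(\e x_1-r_j)+O\Big(C^k\e\prod_{j=1}^k\jb{r_j}^{-3}\Big).
\]
In the main term we drop the phase $\sum t_j\tilde q_j$ and the restriction $r_1>-2KT$. This changes the integrand by $O(C^kK^{-1}\prod\jb{r_j}^{-2})$.

The variables $\eta_j$ range over a fixed compact set. After the integration in $\eta$ and the sum over signs, the main term and the error bounds are symmetric in $r_1,\dots,r_k$. Their integrals over $r_1<\dots<r_k<0$ are thus $1/k!$ times their integrals over $(-\infty,0)^k$. The lemma follows.
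\end{proof}

\subsection{Growth of the norm}

\begin{proof}[Proof of Theorem \ref{Ts} a)]
Rotations change the $\D H^s$ norm by a bounded factor, so we may assume that $\omega=e_1$. Take $b_1=b(u^0)\cdot e_1$. Let $g$ be $\pm\zeta e^{ix'\cdot\xi'}$ times a slowly varying function with smooth, compactly supported Fourier transform. By the hypothesis we can arrange that $\re\beta(0)>0$. Then for some $c>0$,
\begin{equation}\label{box}
|\psi e^\Theta|\ge ce^{cM}\qquad\text{when }|\e x_1|+|x'|\le c .
\end{equation}

We fix $\delta$, $T$, $K$ and let $\e\to0$. The symbols $O$ and $o$ may now depend on $\delta$, $T$, $K$. For both types let $B$ be a real bilinear form with $P=B(u,u)$. Put $d=0$ for type I and $d=1$ for type II. For $p=1,2$ define
\[
\|u\|_{E_p}=\Big\|\sup_{-T\le t\le0}\jb\xi^de^{\gamma\e(1-t)\jb\xi}|\hat u(t,\xi)|\Big\|_{L^p_\xi}.
\]
If $\xi=\xi_1+\xi_2$ and $S=\jb{\xi_1}+\jb{\xi_2}$, then $\jb\xi\le S$, and $\jb\xi^d$ times the symbol of $B$ is at most $CS\jb{\xi_1}^d\jb{\xi_2}^d$. Since $\int_{-T}^tSe^{-\gamma\e(t-t')S}dt'\le(\gamma\e)^{-1}$, Young's inequality gives
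\[
\|\B(u,v)\|_{E_p}+\|\B(v,u)\|_{E_p}\le\frac C{\gamma\e}\|u\|_{E_1}\|v\|_{E_p}.
\]
For fixed $\gamma$ and small $\e$,
\[
\|u^0\|_{E_1}\le CM\e,\qquad\|hz^0\|_{E_1}=O(\e^{s-d+\frac12})=o(\e),\qquad\|hz^0\|_{E_2}=O(\e^{s-d}).
\]
Take $\gamma$ to be a large multiple of $M$. The Picard series with linear parts $u^0+hz^0$ and $u^0$ then converge geometrically in $E_1\cap E_2$. Their sums $u$ and $\tilde u$ are solutions in $C([-T,0];H^\infty)$. Their nonlinearities have all derivatives in $L^1$, so they also lie in $C([-T,0];\D H^s)$. By \eqref{data}, both data have norm at most $\delta$.

The difference $u-\tilde u$ consists of those terms of the expanded series that contain $hz^0$. We have $\|f(0)\|_{H^s}=O(\e^{d-s}\|f\|_{E_2})$. So the terms with $k$ applications of $\B$ add up to $O(2^{-k})$ in $H^s$, uniformly in $\e$. Now fix $k$ and consider one such term.

If it contains $hz^0$ more than once, it is $o(1)$ in $H^s$, because $\|hz^0\|_{E_1}=o(\e)$. Otherwise it contains $k$ copies of $u^0$, each with Fourier transform of $L^1$ norm $O(\e)$. At each of the $k$ steps the symbol is $O(\la)$ if $\partial_1$ falls on the factor containing $z^0$, and $O(1)$ if not. So the term is $o(1)$ unless the first alternative occurs at every step. If the factor containing $z^0$ is conjugated at some step, then the phase of that time integral is $(2+o(1))\la^2t_j$, and integration in $t_j$ shows again that the term is $o(1)$. The remaining terms add up to $hz^k$. Hence, for every $k_0$,
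\[
\Big\|u(0)-\tilde u(0)-h\sum_{k\le k_0}z^k(0)\Big\|_{H^s}=O(2^{-k_0})+o(1).
\]

Choose $K$ large in terms of $M$, then $k_0$ large, and then $\e$ small. By Lemma \ref{Lz}, $|\sum_{k\le k_0}z^k(0)|\ge\frac c2e^{cM}$ on the set in \eqref{box}, whose measure is $\approx\e^{-1}$. This sum has frequency $\approx\la$. Therefore
\[
\|u(0)-\tilde u(0)\|_{H^s}\gtrsim h\la^s\e^{-1/2}e^{cM}=c_1\delta\,e^{cM},
\]
with a constant independent of $\delta$ and $T$. One of $u$, $\tilde u$ is the required solution.
\end{proof}

\subsection{Blow-up}

\begin{proof}[Proof of Theorem \ref{Ts} b)]
The substitution $z=e^{u_2}-1$ turns the second equation of \eqref{sys} into
\begin{equation}\label{hc}
(i\partial_t-\Delta)z=\partial_2u_1\,\partial_1z .
\end{equation}
Take $b_1=\partial_2u^0$, and choose $g$ with $g(0)=\partial_2g(0)=1$. Then $\Theta(0)=c_0M$ for some $c_0>0$. With large constants $C_1$ and $C_2$, set
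\[
k=\lceil\log\delta^{-1}\rceil,\qquad M=C_2k,\qquad K=C_1^k,\qquad\e=C_1^{-k}T^{-n}.
\]
The choice of $M$ means that $T=(C_2k/c_1\delta)^{2/(n-1)}$.

We can fix $C_1$, independently of $C_2$, so that Lemma \ref{Lz} gives
\[
|z^k(0,0)|\ge\frac{(c_0M)^k}{2\,k!}\ge\frac12(c_0C_2)^k .
\]
For $\delta$ small in terms of $C_2$ we have $T\le e^{3k}$. Hence $h\ge C_3^{-k}$, with $C_3$ independent of $C_2$. We now fix $C_2$ so large that $h|z^k(0,0)|>1$.

The spectrum of $z^j$ lies in $|\xi\cdot e_1-\la|\le(j+1)\e$, $|\xi'|\les j+1$. Therefore
\[
\|z^j(t)\|_{L^2}\le\frac{(CM\e T)^j}{j!}\prod_{l=1}^j(\la+l\e)\,\|\psi\|_{L^2}.
\]
Since $CM\e^2T<\frac12$, the series $\sum_j\zeta^jz^j$ converges in $C([-T,0];H^\infty)$ for $|\zeta|\le1$. By Cauchy's inequality for its $k$th coefficient, there is $\zeta$ with $|\zeta|=1$ and $h|\sum_j\zeta^jz^j(0,0)|>1$. So we can choose $|\zeta'|<1$ such that
\[
z=\zeta'h\sum_j\zeta^jz^j\qquad\text{satisfies}\qquad z(0,0)=-1 .
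\]
This function solves \eqref{hc} with $u_1=\zeta u^0$.

We take the data $u_1(-T)=\zeta u^0(-T)$ and $u_2(-T)=\log(1+z(-T))$, which are Schwartz functions. The power $z(-T)^j$ has frequency $\approx j\la$, and its modulus is at most $(Ch)^{j-1}h|z^0(-T)|$. Its $\D H^s$ norm is therefore $O(j^s(Ch)^{j-1}c_1\delta)$. By \eqref{data}, the data have norm at most $\delta$ if $c_1$ is small.

The function $z$ tends to zero at spatial infinity, uniformly in $t$. So there is a first time $t_*\in(-T,0]$ at which it takes the value $-1$. On $[-T,t_*)$ the continuous branch $u_2=\log(1+z)$ gives an $H^\infty$ solution of \eqref{sys}, and $\|u_2(t)\|_{L^\infty}\to\infty$ as $t\to t_*$. The elapsed time is at most $T\les(\delta^{-1}\log\delta^{-1})^{2/(n-1)}$.

Finally, the same kind of series solves the adjoint of \eqref{hc} backwards from any time, for all $L^2$ data with compact spectrum. By duality, solutions of \eqref{hc} are unique in $C([-T,t_*];H^s)$. A solution of \eqref{sys} in this class would therefore satisfy $e^{u_2}=1+z$, which is impossible at time $t_*$.
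\end{proof}

\end{document}
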